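\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times,enumitem,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\X}{\mathbf{X}}\newcommand{\Y}{\mathbf{Y}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathbf{I}}\newcommand{\Pj}{\mathbf{P}}
\newcommand{\be}{\bm{\beta}}\newcommand{\ep}{\bm{\varepsilon}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\EE}{\mathbb{E}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\xs}{\xi_\star}

\begin{document}
\title{Sharp posterior contraction for generic spike-and-slab priors\\ in high-dimensional linear regression}
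\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spike-and-slab posteriors in sparse linear regression with unknown variance are known to contract at the nearly optimal rate $\sqrt{s\log p/n}$, up to a large constant and for signals of limited size. We obtain the optimal rate $\sqrt{s\log(p/s)/n}$ together with its leading constant. The prior enters through one number $\kappa>1$, its price per variable in units of $\log(p/s)$. On nearly isometric designs the posterior behaves like hard thresholding, and its worst-case squared radius is $(2\kappa+o(1))\sigma^2s\log(p/s)/n$. As $\kappa\downarrow1$ this reaches the sharp minimax constant $2$, with no knowledge of the sparsity or the variance. On correlated designs the constant for the prediction loss is at most $2\kappa^2/(\kappa-1)$. This bound is attained for $\kappa\le2$, and the best worst-case constant is exactly $8$. With polynomial-tailed slabs, the results need no bound on the signal.
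\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the response follows the Gaussian linear model
\begin{equation}\label{model}
\Y=\X\be^\star+\sigma_\star\ep,\qquad \ep\sim\mathcal N(\bm 0,\I_n).
\end{equation}
The design $\X\in\RR^{n\times p}$ is fixed, the noise level $\sigma_\star$ is unknown, and $\be^\star$ vanishes outside an unknown set $\xs$ of unknown size $s$. A spike-and-slab prior draws a variance, then a model, then independent coefficients:
\begin{equation}\label{prior}
\sigma^2\sim g,\qquad \xi\sim\pi,\qquad
\frac{\sqrt n\,\beta_j}{\sigma}\,\Big|\,\sigma,\xi\ \sim\ \begin{cases}h_1,& j\in\xi,\\ h_0,& j\notin\xi.\end{cases}
\end{equation}
We ask exactly how far from $\be^\star$ the posterior puts its mass.

The benchmark is the minimax squared error $(2+o(1))\sigma_\star^2s\log(p/s)/n$. It was found by \citet{dj92} for orthogonal designs. It was extended to Gaussian designs by \citet{su16} and \citet{guo24}, and to nearly isometric designs by \citet{nd20}. These papers concern point estimators.

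For posteriors, the theory falls into three groups. The first reaches the order $s\log p$. It includes \citet{csv15} for Laplace slabs with known variance, and \citet{sl17} and \citet{jeong25} for unknown variance with restrictions on the signal size. \citet{js19}, our starting point, treat generic priors of the form \eqref{prior}, including Gaussian mixtures like those of \citet{nh14}. Their main theorem gives the radius $M\sigma_\star\sqrt{s\log p/(n\lambda)}$, where $\lambda$ is a local eigenvalue and $M$ is large. It requires the slab density to be at least a power of $1/p$ at the true coefficients, which limits their size.

The second group reaches the order $s\log(p/s)$ with an unspecified constant. \citet{cv12} do so for normal means. \citet{gvz20} do so for prediction under any design, using a fixed working variance and an elliptical slab built from $\X$; see also \citet{mmw17} for a data-dependent prior. The third group concerns the constant. The closest result is due to \citet{song20}, who shows that polynomial shrinkage priors come arbitrarily close to the constant $2$. That result is for normal means with known variance, and its sparsity-adaptive version assumes that the signals are bounded by a small power of $p/s$. We know of no earlier result that identifies the constant for a posterior in high-dimensional regression, even with known variance.

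This paper identifies it. We attach to the prior a price $\kappa>1$, meaning that each selected variable costs a factor $(s/p)^{\kappa}$. First, under a local eigenvalue condition, we bound the squared prediction radius by $2\kappa^2/(\kappa-1)$ times $\sigma_\star^2s\log(p/s)$. Second, we construct designs showing that this constant is exact for $\kappa\le2$ and that no price gives a constant below $8$. Third, on nearly isometric designs, we determine the posterior loss signal by signal. This yields the constant $2\kappa$, and hence sharp minimaxity with simultaneous adaptation to $s$, to $\sigma_\star$ and to arbitrarily large signals. Finally, we lower the beta-min level of \citet{js19} by a factor of order at least $\sqrt s$, at the cost of allowing a vanishing fraction of selection errors.

Section \ref{sec:prior} describes the priors. Section \ref{sec:contr} states the contraction results, and Section \ref{sec:sel} their consequences for model selection. Section \ref{sec:proofs} derives the theorems from five lemmas, which are proved in the appendix. Section \ref{sec:disc} discusses what remains open.

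\subsubsection*{Notation}
Everything except $\sigma_\star$, $g$ and quantities called constants may depend on $n$. Put
$$\ell:=\log(p/s),\qquad \epsilon_n:=\sqrt{s\ell/n}.$$
We write $a_n\prec b_n$ for $a_n=o(b_n)$ and $a_n\preceq b_n$ for $a_n=O(b_n)$. The norm $\|\cdot\|$ is the Euclidean or operator norm. The matrix $\X_\xi$ consists of the columns in $\xi$, and $\Pj_\xi$ projects onto their span. The set $\cF$ consists of the models with linearly independent columns, including $\emptyset$. For $v\in\RR^p$, the vector $v_\xi\in\RR^p$ agrees with $v$ on $\xi$ and is zero elsewhere. We write $\PP_\star$ and $\EE_\star$ for probability and expectation under \eqref{model}. The posterior \emph{concentrates} on a set $\Theta$ if, for some constant $c>0$ and all large $n$,
$$\EE_\star\Pi(\Theta^c\mid\Y)\le e^{-cs\ell}.$$

\section{A Class of Generic Spike-and-slab Priors}\label{sec:prior}

The columns are scaled so that $\|\X_j\|=\sqrt n$. The set $\xs$ has size $s\ge1$ and contains the support of $\be^\star$. Our asymptotic regime is
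$$n\preceq p,\qquad s/p\to0,\qquad \epsilon_n\to0 .$$
In this regime $\ell\to\infty$, and $\log p\le s\ell$ for large $n$. As in \citet{js19}, the prior \eqref{prior} is conditioned on $\xi\in\cF$. Put $z_1:=2\sqrt n\|\be^\star\|_\infty/\sigma_\star+2$.

\begin{assumption}[On Prior]\label{a1}
There are constants $\kappa>1$, $\alpha>1$, $A>0$ and a sequence of slab scales $\nu\ge1$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Variance prior: $g$ is a continuous, positive probability density on $(0,\infty)$.
\item Model selection prior: for each constant $C$ there is a constant $K$ with $\pi(|\xi|>Ks)\le e^{-Cs\ell}$ for large $n$. Moreover, for each constant $K$,
$$\max_{|\xi|\le Ks}\Big|\log\frac{\nu^{|\xi|}}{\pi(\xi)}-\kappa\ell|\xi|\Big|\prec s\ell .$$
\item Spike prior: for some $z_0\prec\sqrt{\log p}/p$, the mass $q$ that $h_0$ puts outside $[-z_0,z_0]$ satisfies either $q=0$, or both $q\le e^{-n}$ and $s\log z_1\prec n$.
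\item Slab prior: with $\bar h(z):=\nu^{-1}(1+|z|/\nu)^{-\alpha}$, the density $h_1$ satisfies $h_1\le A\bar h$ on $\RR$ and $h_1\ge e^{-o(\ell)}\bar h$ on $[-z_1,z_1]$.
\end{enumerate}
\end{assumption}

We call $\kappa$ the \emph{price} of the prior. It combines the two ways in which a prior discourages a variable: a small model probability and a diffuse slab. Part (b) is two-sided, unlike the corresponding condition of \citet{js19}, because we want an exact constant.

Part (c) covers the Dirac spike and sufficiently narrow continuous spikes. Part (d) holds for \emph{every} $\be^\star$ when the slab is a Cauchy, Student or generalized double Pareto density of scale $\nu$. It holds for a Laplace slab if $z_1\prec\nu\ell$, and for a Gaussian slab if $z_1\prec\nu\sqrt\ell$. The following examples are verified in Appendix \ref{app:ex}.

\begin{example}[An Adaptive Prior]\label{ex1}
Fix $\kappa>1$. Let $\Pi_\kappa$ have an inverse-gamma $g$, the Dirac spike, the standard Cauchy slab, and
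$$\pi(\xi)\propto\exp\{-\kappa|\xi|\log(ep/|\xi|)\},$$
where the exponent is zero for $\xi=\emptyset$. This is a complexity prior in the sense of \citet{cv12}. It does not involve $s$, $\sigma_\star$ or $\be^\star$, and it satisfies Assumption \ref{a1} with price $\kappa$ for all of them.
\end{example}

\begin{example}[Bernoulli and CSV Priors]\label{ex2}
Let $s=p^{\vartheta+o(1)}$ with $\vartheta<1$, let $\nu=p^{\gamma+o(1)}$, and let $a>0$. Independent inclusion with probability $p^{-1-a}$ satisfies part (b) with $\kappa=(1+a+\gamma)/(1-\vartheta)$. The prior $\pi(\xi)\propto p^{-a|\xi|}\binom p{|\xi|}^{-1}$ of \citet{csv15} satisfies it with $\kappa=1+(a+\gamma)/(1-\vartheta)$.
\end{example}

\section{Posterior Contraction}\label{sec:contr}

We measure the design by the following local eigenvalue.

\begin{definition}[Minimum United Eigenvalue, \citealp{js19}]
For $K>0$, let
$$\lambda(K):=\min_{\xi\in\cF:\ |\xi\setminus\xs|\le Ks}\lambda_{\min}\big(\X_{\xi\cup\xs}^\T\X_{\xi\cup\xs}/n\big)\le1 .$$
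\end{definition}

\begin{assumption}[Eigenvalue Condition]\label{a2}
For each constant $K$, $\log\{1/\lambda(K)\}\prec\ell$. Also $\log\lambda_{\max}(\X^\T\X/n)\preceq\ell$.
\end{assumption}

The first requirement allows $\lambda(K)$ to tend to zero more slowly than any power of $s/p$. The second is automatic if $s\le p^{1-c}$ for some constant $c>0$, because $\lambda_{\max}(\X^\T\X/n)\le p$. Put
$$c_\kappa:=\frac{2\kappa^2}{\kappa-1},\qquad \lambda:=\lambda\Big(\frac{2\kappa-1}{\kappa-1}\Big).$$

\begin{theorem}[Posterior Contraction]\label{t1}
Let Assumptions \ref{a1} and \ref{a2} hold. There is a constant $M$ such that, for every $\eta>0$, the posterior concentrates on
$$\widehat\Theta=\left\{(\sigma,\xi,\be):\ \begin{aligned}
&|\sigma/\sigma_\star-1|\le M\epsilon_n,\\
&|\xi\setminus\xs|\le\tfrac{\kappa}{\kappa-1}|\xs\setminus\xi|+\eta s,\\
&\|\X(\be-\be^\star)\|^2\le\sigma_\star^2\ell\,\big(c_\kappa|\xs\setminus\xi|+\eta s\big),\\
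&\|\be-\be^\star\|^2\le\sigma_\star^2\ell\,\big(c_\kappa|\xs\setminus\xi|+\eta s\big)/(n\lambda)
\end{aligned}\right\}.$$
In particular, $\|\be-\be^\star\|^2\le(c_\kappa+\eta)\sigma_\star^2\epsilon_n^2/\lambda$ on $\widehat\Theta$.
\end{theorem}

Compared with Theorem 1 of \citet{js19}, $\log p$ has become $\log(p/s)$, the constant is explicit, and $s\log p\prec n$ is not needed. For the prior of Example \ref{ex1}, the coefficients may be arbitrarily large. To leading order, only the missed variables contribute to the loss.

The function $c_\kappa$ has its minimum $8$ at $\kappa=2$ and diverges as $\kappa\downarrow1$. Bounds for penalized least squares also diverge near the minimal penalty \citep{bm01}. The next theorem shows that both features belong to the posterior itself.

\begin{theorem}[Sharpness on Correlated Designs]\label{t2}
Consider a prior with the Dirac spike that satisfies Assumption \ref{a1} whenever $s$ is bounded, with the lower bound in (d) valid on all of $\RR$. An example is $\Pi_\kappa$. Let $\underline c=c_\kappa$ if $\kappa\le2$, and $\underline c=8$ otherwise. For every $\eta>0$ there are a fixed $s$, $s$-sparse vectors $\be^\star$, and designs with $n/p\to1$ and $\liminf\lambda(K)>0$ for all $K$, such that
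$$\EE_\star\Pi\big(\|\X(\be-\be^\star)\|^2\ge(\underline c-\eta)\sigma_\star^2s\ell\mid\Y\big)\to1 .$$
\end{theorem}

Among these priors, the smallest worst-case prediction constant is therefore exactly $8$. Smaller constants become possible when the columns are weakly correlated.

\begin{assumption}[Near Isometry]\label{a3}
$\delta_{2s}:=\max_{|\xi|\le2s}\|\X_\xi^\T\X_\xi/n-\I\|\to0$.
\end{assumption}

For a standardized i.i.d.\ Gaussian design, this holds with probability tending to one throughout our regime \citep{bddw08}. Splitting the columns into blocks of size $s$ gives $\delta_{Ks}\le K\delta_{2s}$ for integers $K$, and $\lambda_{\max}(\X^\T\X/n)\le\lceil p/s\rceil(1+\delta_{2s})$. So Assumption \ref{a3} implies Assumption \ref{a2}. Define
$$t_\kappa:=\sigma_\star\sqrt{2\kappa\ell/n},\qquad B(t):=\sum_j(\beta_j^\star)^2\,1\{|\beta^\star_j|\le t\}.$$

\begin{theorem}[Exact Posterior Loss]\label{t3}
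Let Assumptions \ref{a1} and \ref{a3} hold, and let $\eta\in(0,1)$. The posterior concentrates on the set where $|\xi\setminus\xs|\le\eta s$,
\begin{equation}\label{ht}
\|\be-\be^\star_\xi\|^2+\sum_{j\in\xs\setminus\xi}\big((\beta_j^\star)^2-t_\kappa^2\big)_++\sum_{j\in\xs\cap\xi}\big(t_\kappa^2-(\beta_j^\star)^2\big)_+\le\eta\sigma_\star^2\epsilon_n^2,
\end{equation}
and
\begin{equation}\label{loss}
B\big((1-\eta)t_\kappa\big)-\eta\sigma_\star^2\epsilon_n^2\le\|\be-\be^\star\|^2\le B\big((1+\eta)t_\kappa\big)+\eta\sigma_\star^2\epsilon_n^2 .
\end{equation}
\end{theorem}

To leading order, the posterior keeps the coefficients above $t_\kappa$ and discards those below it. Since $B(t)\le st^2$, with equality for $s$ signals of size $t$, the worst-case squared radius is exactly $(2\kappa+o(1))\sigma_\star^2\epsilon_n^2$.

\begin{corollary}[Adaptive Sharp Minimaxity]\label{cor}
Let $\bar s$ satisfy $\bar s/p\to0$, $\bar s\log(p/\bar s)\prec n$ and $\delta_{2\bar s}\to0$. For all $\kappa>1$ and $\eta>0$,
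$$\max_{1\le s\le\bar s}\ \sup_{\|\be^\star\|_0\le s}\EE_\star\Pi_\kappa\Big(\|\be-\be^\star\|^2>(2\kappa+\eta)\frac{\sigma_\star^2s\log(p/s)}{n}\,\Big|\,\Y\Big)\to0 .$$
There is a sequence $\kappa_n\downarrow1$, not depending on $s$ or $\be^\star$, for which this holds with $\Pi_{\kappa_n}$ and the constant $2+o(1)$. No posterior achieves a constant below $2$.
\end{corollary}

\section{Model Selection}\label{sec:sel}

In this section $\xs$ is exactly the support of $\be^\star$, and $\beta_{\min}:=\min_{j\in\xs}|\beta_j^\star|$. \citet{js19} show that the posterior includes every active variable, with $O(s)$ false discoveries, once $\beta_{\min}^2$ exceeds a large multiple of $\sigma_\star^2s\log p/(n\lambda)$. The preceding theorems give the following.

\begin{theorem}[Almost Exact Model Selection]\label{t4}
Let Assumptions \ref{a1} and \ref{a2} hold, and fix $\gamma,\eta\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
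\item If $\beta_{\min}^2\ge(c_\kappa+\gamma)\sigma_\star^2\ell/(n\lambda)$, the posterior concentrates on $\{|\xi\triangle\xs|\le\eta s\}$. If $\beta_{\min}^2\ge(c_\kappa+\gamma s)\sigma_\star^2\ell/(n\lambda)$, it also concentrates on $\{\xi\supseteq\xs\}$.
\item Let Assumption \ref{a3} hold. If $\beta_{\min}\ge(1+\gamma)t_\kappa$, the posterior concentrates on $\{|\xi\triangle\xs|\le\eta s\}$. If $\|\be^\star\|_\infty\le(1-\gamma)t_\kappa$, it concentrates on $\{|\xi|\le\eta s\}$.
\end{enumerate}
\end{theorem}

For bounded $s$, taking $\eta<1/s$ gives exact selection. As $\kappa\downarrow1$, the transition in (b) approaches $\sigma_\star\sqrt{2\ell/n}$, the critical level found for point estimators by \citet{nd19,nd20}.

\section{Proofs of Theorems}\label{sec:proofs}

The proofs have two stages. The first localizes the posterior by prior mass and testing, in the manner of \citet{barron98} and \citet{js19}. Its new ingredient is Lemma \ref{l3}, which cancels the possibly tiny prior density at $\be^\star$. The second stage conditions on $\sigma$ and reduces the posterior to an inequality between two energies. The exponential sum in Lemma \ref{l1} is in the spirit of the model weights of \citet{bm01} and the prior complexities of \citet{zhang06}.

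\subsection{Reduction to an Energy Inequality}

Put $\Z=\X/\sqrt n$, $\theta=\sqrt n\be/\sigma_\star$, $b=\sqrt n\be^\star/\sigma_\star$, $\tau=\sigma/\sigma_\star$ and $y=\Y/\sigma_\star=\Z b+\ep$. For a parameter $(\tau,\xi,\theta)$, write
$$u=\theta_\xi-b,\qquad \zeta=\theta_{\xi^c},\qquad f=|\xi\setminus\xs|,\qquad m=|\xs\setminus\xi| .$$
Let $\cS=\{\|\zeta\|_\infty\le\tau z_0\}$. On $\cS$ we have $\|\Z\zeta\|\le\|\zeta\|_1\le\tau pz_0$, and $pz_0\prec\sqrt{s\ell}$. We restrict the prior to $\cF$ without renormalizing, which does not change the posterior. Define
$$H=\prod_{j\in\xs}(1+|b_j|/\nu)^{-\alpha},\qquad \Phi(\theta)=\tfrac12\|\Z(\theta-b)\|^2-\ep^\T\Z(\theta-b),$$
$$J_\tau(\Theta)=\int_\Theta e^{-\Phi(\theta)/\tau^2}\,d\Pi(\xi,\theta\mid\tau),$$
and let $J_\tau$ be the integral over the whole space. The likelihood ratio against the truth is
\begin{equation}\label{lr}
\tau^{-n}e^{(1-\tau^{-2})\|\ep\|^2/2}\,e^{-\Phi(\theta)/\tau^2},
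\end{equation}
so $\Pi(\Theta\mid\Y,\tau)=J_\tau(\Theta)/J_\tau$.

Fix any sequence $a_n\to0$ with $a_n\ge\ell^{-1/2}$. To prove concentration on $\Theta$, it suffices to show that $\EE_\star\Pi(\Theta^c\mid\Y)=O(e^{-a_ns\ell})$ for every such sequence. Indeed, if this expectation were $e^{-c_ns\ell}$ with $c_n\to0$ along a subsequence, then $a_n=c_n+\ell^{-1/2}$ would give a contradiction. Below, all $o(\cdot)$ and $O(\cdot)$ bounds are nonrandom and uniform in the parameter. The $o(\cdot)$ bounds may depend on $(a_n)$, but the constants do not. The letter $C$ denotes a constant that may change from line to line, and $n$ is large.

For $|\xi|\le Ks$, let $\Pj^+_\xi$ project onto a nonrandom subspace of dimension $O(s)$ that contains the columns in $\xi\cup\xs$. The default choice is $\Pj_\xi^+=\Pj_{\xi\cup\xs}$. Another choice is used only for Theorem \ref{t2}.

\begin{lemma}\label{l1}
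Fix $K$. With probability $1-O(e^{-a_ns\ell})$,
\begin{gather}
\big|\|\ep\|-\sqrt n\big|\le\sqrt{s\ell},\qquad \|\Z^\T\ep\|_\infty\le2\sqrt{s\ell},\label{n1}\\
\sum_{|\xi|\le Ks}\exp\big\{\tfrac12\|\Pj_\xi^+\ep\|^2-\ell|\xi\setminus\xs|\big\}\le e^{o(s\ell)}.\label{n2}
\end{gather}
\end{lemma}

Looking at single terms of \eqref{n2} gives
\begin{equation}\label{n3}
\|\Pj^+_\xi\ep\|^2\le2\ell f+o(s\ell)\quad\text{for }|\xi|\le Ks,\qquad\text{and}\qquad \|\Pj_{\xs}\ep\|^2=o(s\ell).
\end{equation}

A \emph{competitor} is a pair $(T,\theta^\circ)$, possibly depending on $\ep$, with the following properties:
\begin{itemize}
\item $T\in\cF$, $|T|=O(s)$, and $\theta^\circ$ vanishes outside $T$;
\item $\|\Z(\theta^\circ-b)\|^2+|\Phi(\theta^\circ)|=O(s\ell)$;
\item the lower bound of Assumption \ref{a1}(d) holds for $|z|\le2\|\theta^\circ\|_\infty+2$.
\end{itemize}
Its energy is $Q=\Phi(\theta^\circ)+\kappa\ell|T|$. For instance, $(\xs,b)$ is a competitor with $Q=\kappa s\ell$. The remaining lemmas are stated under Assumptions \ref{a1} and \ref{a2}.

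\begin{lemma}\label{l2}
Fix $M$ and a competitor. If \eqref{n1} holds, then $J_\tau\ge He^{-Q-o(s\ell)}$ whenever $|\tau-1|\le M\epsilon_n$.
\end{lemma}

\begin{lemma}\label{l3}
Let $\cA=\{y:\|y-\Z b\|\le2\sqrt n\}$, and let $\PP_{\tau,\theta}$ denote the law $\mathcal N(\Z\theta,\tau^2\I)$. There is a constant $C_1$ such that, for all $\xi\in\cF$ and $\tau>0$,
$$\int_\cS\PP_{\tau,\theta}(\cA)^{1/2}\,d\Pi(\theta\mid\xi,\tau)\le He^{C_1s\ell}.$$
\end{lemma}

\begin{lemma}\label{l4}
There are constants $K$ and $M$ such that $\Theta_0:=\cS\cap\{|\xi|\le Ks,\ |\tau-1|\le M\epsilon_n\}$ satisfies $\EE_\star\Pi(\Theta_0^c\mid\Y)=O(e^{-a_ns\ell})$.
\end{lemma}

Now define the energy of a parameter by
$$\cE=\tfrac12R^2+\kappa\ell|\xi\cap\xs|+(\kappa-1)\ell f,\qquad R=\|\Z u-\Pj^+_\xi\ep\| .$$
A false variable costs only $(\kappa-1)\ell$ here, because there are about $e^{\ell}$ ways to choose it.

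\begin{lemma}\label{l5}
Fix a competitor. There is a nonrandom sequence $\eta_n\to0$ such that, whenever \eqref{n1} and \eqref{n2} hold,
$$\Pi\big(\Theta_0\cap\{\cE>Q+\eta_ns\ell\}\mid\Y\big)\le e^{-a_ns\ell}.$$
\end{lemma}

By Lemmas \ref{l1}, \ref{l4} and \ref{l5}, we may assume in each proof below that \eqref{n3} holds, that the parameter lies in $\Theta_0$ with $\xi\in\cF$, and that
\begin{equation}\label{key}
\cE\le Q+o(s\ell)
\end{equation}
for a competitor of our choice.

\subsection{Proof of Theorem \ref{t1}}
Use the competitor $(\xs,b)$. Since $|\xi\cap\xs|=s-m$, inequality \eqref{key} reads
$$R^2+2(\kappa-1)\ell f\le2\kappa\ell m+o(s\ell).$$
This gives the bound on $f$. Put $x=\|\Pj^+_\xi\ep\|$. By the Cauchy--Schwarz inequality and \eqref{n3},
$$\|\Z u\|^2\le(R+x)^2\le\frac{\kappa}{\kappa-1}\big\{R^2+(\kappa-1)x^2\big\}\le c_\kappa\ell m+o(s\ell).$$
For large $n$ we have $f\le s(2\kappa-1)/(\kappa-1)$, and hence
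\begin{equation}\label{ub}
\lambda\|u\|^2\le c_\kappa\ell m+o(s\ell).
\end{equation}
Finally, $\theta-b=u+\zeta$, and both $\|\zeta\|$ and $\|\Z\zeta\|$ are $o(\sqrt{s\ell})$. As $\lambda\le1$, this gives the two loss bounds. The bound on $\sigma$ is part of $\Theta_0$. \qed

\subsection{Proof of Theorem \ref{t2}}
\emph{Parameters.} Choose $\omega>1$ and positive integers $r,s$ such that, with $\rho=(\omega-1)^2+\kappa-1$,
\begin{equation}\label{par}
\rho<2(\kappa-1),\qquad r\rho<\kappa s,\qquad 2\omega^2r/s>\underline c-\eta/2 .
\end{equation}
To do so, take $\omega=\kappa$ if $\kappa<2$, and $\omega$ slightly below $2$ if $\kappa\ge2$. Then take $r/s$ slightly below $\kappa/\rho$. Let $\phi\in(0,1/2)$ be a small constant, chosen at the end.

\emph{Design.} Let $n=p+r-1$ and $\xs=\{1,\dots,s\}$. Decompose $\RR^n=V\oplus V^\perp$, where $V^\perp$ has an orthonormal basis $(e_j)_{s<j\le p}$. Decompose further $V=\RR d\oplus V_1\oplus V_2$ orthogonally, with $\|d\|=1$, $\dim V_1=s-1$ and $\dim V_2=r-1$. Choose orthonormal bases $(v_i)_{i\le s}$ of $\RR d\oplus V_1$ and $(w_k)_{k\le r}$ of $\RR d\oplus V_2$ such that
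$$\sum_iv_i/\sqrt s=\sum_kw_k/\sqrt r=d.$$
Split $\{s+1,\dots,p\}$ into groups $G_1,\dots,G_r$ whose sizes differ by at most one. Set
$$\Z_i=v_i\quad(i\le s),\qquad \Z_j=w_k\cos\phi+e_j\sin\phi\quad(j\in G_k),$$
and let $b_i=b_0:=\omega\sqrt{2\ell r/s}\,\cot\phi$ for $i\le s$. A vector $v$ with $N$ nonzero entries satisfies both $\|\Z v\|\ge\|v_{\xs^c}\|\sin\phi$ and $\|\Z v\|\ge\|v_{\xs}\|-\sqrt N\|v_{\xs^c}\|$. So $\Z$ has full column rank, $\liminf\lambda(K)>0$, and Assumption \ref{a2} holds.

\emph{Competitor.} Put $\varepsilon_j=e_j^\T\ep$, and let $j_k$ maximize $\varepsilon_j$ over $G_k$. With probability tending to one, each $\varepsilon_{j_k}$ and $\max_j|\varepsilon_j|$ equal $(1+o(1))\sqrt{2\ell}$. Take $T=\{j_1,\dots,j_r\}$ and $\theta^\circ_{j_k}=\omega\sqrt{2\ell}/\sin\phi$. Then $\Z(\theta^\circ-b)=\omega\sqrt{2\ell}\sum_ke_{j_k}$, so
$$Q=r\ell(\omega^2-2\omega+\kappa)+o(\ell)=r\rho\ell+o(\ell).$$
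Let $\Pj_\xi^+$ project onto $V\oplus\mathrm{span}\{e_j:j\in\xi\setminus\xs\}$.

\emph{Consequences of \eqref{key}.} The implied constants in this step do not depend on $\phi$. Since $r\rho<\kappa s$, some $i\le s$ is missing from $\xi$, and for it $u_i=-b_0$. Also $f=O(1)$ and $R=O(\sqrt\ell)$, so $\|\Z u\|=O(\sqrt\ell)$ by \eqref{n3}.

Let $\Sigma_k=\sum_{j\in\xi\cap G_k}\theta_j$. Let $\bar u$ be the average of $u_1,\dots,u_s$, and $\bar\Sigma$ that of $\Sigma_1,\dots,\Sigma_r$. The components of $\Z u$ in $V_1$, $V_2$ and $\RR d$ show that
$$u_i-\bar u\quad(i\le s),\qquad(\Sigma_k-\bar\Sigma)\cos\phi\quad(k\le r),\qquad\sqrt s\,\bar u+\sqrt r\,\bar\Sigma\cos\phi$$
are all $O(\sqrt\ell)$. Hence $\Sigma_k\cos\phi=b_0\sqrt{s/r}+O(\sqrt\ell)$, that is,
$$\Sigma_k\sin\phi=\{\omega+O(\phi)\}\sqrt{2\ell}\qquad(k\le r).$$
For small $\phi$, therefore, $\xi$ meets every group.

Suppose that it meets $r_1$ groups exactly once. If $\xi\cap G_k=\{j\}$, the $e_j$-coordinate of $\Z u-\Pj_\xi^+\ep$ is $\Sigma_k\sin\phi-\varepsilon_j$, which is at least $\{\omega-1-O(\phi)-o(1)\}\sqrt{2\ell}$. Thus
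$$\cE/\ell\ge r_1\rho+2(\kappa-1)(r-r_1)-O(\phi)-o(1).$$
Since $\rho<2(\kappa-1)$, inequality \eqref{key} forces $r_1=r$ when $\phi$ is small. The $r$ selected $e_j$-coordinates of $\Z u$ then give $\|\Z u\|^2\ge2r\ell\{\omega^2-O(\phi)\}$. By \eqref{par}, this exceeds $(\underline c-\eta)s\ell$ for small $\phi$. \qed

\subsection{Proof of Theorem \ref{t3} and Corollary \ref{cor}}
Let $t^2=2\kappa\ell$, $T=\{j:|b_j|>t\}$ and $\theta^\circ=b_T$. Then $\|b-\theta^\circ\|^2\le st^2$. By \eqref{n3} and near isometry, $\ep^\T\Z(b-\theta^\circ)=o(s\ell)$. So $(T,\theta^\circ)$ is a competitor with
$$2Q=\sum_{j\in\xs}\min(b_j^2,t^2)+o(s\ell).$$
Write $\Pj_{\xi\cup\xs}\ep=\Z v$ with $v$ supported on $\xi\cup\xs$. Then $\|v\|^2=O(s\ell)$. Since $\Z_{\xs}^\T\Z v=\Z_{\xs}^\T\ep$, near isometry gives
$$\|v_{\xs}\|\le\|\Z_{\xs}^\T\ep\|+o(\|v\|)=o(\sqrt{s\ell}).$$
By \eqref{key}, $R^2=\|\Z(u-v)\|^2=O(s\ell)$. Hence $\|u\|^2=O(s\ell)$ and
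$$R^2=\|u-v\|^2+o(s\ell)=\|u_{\xs\cap\xi}\|^2+\|b_{\xs\setminus\xi}\|^2+\|(u-v)_{\xi\setminus\xs}\|^2+o(s\ell).$$
Substituting in \eqref{key} yields
\begin{equation}\label{dec}
\|u_{\xs\cap\xi}\|^2+\|(u-v)_{\xi\setminus\xs}\|^2+2(\kappa-1)\ell f+\Delta=o(s\ell),
\end{equation}
where
$$\Delta=\sum_{j\in\xs\setminus\xi}(b_j^2-t^2)_++\sum_{j\in\xs\cap\xi}(t^2-b_j^2)_+ .$$
All terms in \eqref{dec} are nonnegative. So $f=o(s)$, and then \eqref{n3} gives $\|v\|^2=o(s\ell)$. It follows that $\|\theta-b_\xi\|^2=\|u_\xi+\zeta\|^2=o(s\ell)$, which proves \eqref{ht}.

As $\|b_{\xs\setminus\xi}\|^2=O(s\ell)$, we also obtain $\|\theta-b\|^2=\|b_{\xs\setminus\xi}\|^2+o(s\ell)$. If $|b_j|>(1+\eta)t$, then $b_j^2\le C_\eta(b_j^2-t^2)$. If $|b_j|\le(1-\eta)t$, then $b_j^2\le C_\eta(t^2-b_j^2)$. So the missed large coefficients and the retained small ones have total squared size at most $C_\eta\Delta=o(s\ell)$. This proves \eqref{loss}.

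For the corollary, every sequence $s\le\bar s$, with any $s$-sparse $\be^\star$, satisfies the assumptions of Theorem \ref{t3} under $\Pi_\kappa$. Applying the theorem along a sequence that nearly attains the supremum gives the displayed limit. Next, choose $n_1<n_2<\cdots$ so that the supremum for $\kappa=1+1/i$ and $\eta=1/i$ is at most $1/i$ when $n\ge n_i$. Set $\kappa_n=1+1/i$ for $n_i\le n<n_{i+1}$. The last assertion is Lemma \ref{lb}, applied to a posterior draw. \qed

\subsection{Proof of Theorem \ref{t4}}
Let $b_{\min}=\min_{j\in\xs}|b_j|$. Since $\|u\|^2\ge mb_{\min}^2$, inequality \eqref{ub} gives $m(\lambda b_{\min}^2-c_\kappa\ell)\le o(s\ell)$. Under the first condition in (a), this yields $m=o(s)$, and then $f=o(s)$ by Theorem \ref{t1}. Under the second, it yields $m=o(1)$, so $m=0$.

For (b), \eqref{dec} gives $f=o(s)$ and $\Delta=o(s\ell)$. In the first case $\Delta\ge\gamma t^2m$. In the second case $\Delta\ge\gamma t^2|\xi\cap\xs|$. \qed

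\section{Discussion}\label{sec:disc}

The price of a spike-and-slab prior determines its contraction constant, and the best price depends on the design. A price near $1$ is sharply minimax under near isometry, but its worst case over correlated designs is very poor. The price $2$ gives the constant $4$ under near isometry and the best possible worst-case prediction constant $8$.

Several points remain open. For $\kappa>2$, we only locate the worst-case prediction constant between $\max(8,2\kappa)$ and $c_\kappa$. We do not claim that the $\ell_2$ constant $c_\kappa/\lambda$ is sharp. Assumption \ref{a2} excludes polynomially small eigenvalues, which \citet{js19} allow for their slower rate. The sequence $\kappa_n$ in Corollary \ref{cor} is not explicit. Finally, our error terms are $o(s\ell)$. They are too coarse to give exact selection for growing $s$, or the oracle error $\sigma_\star^2s/n$ that \citet{nd20} obtains above the threshold for a point estimator.

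\appendix
\bigskip\noindent{\bf\LARGE Appendix}

\section{Proofs for Example \ref{ex1} and Example \ref{ex2}}\label{app:ex}

For Example \ref{ex1}, take $\nu=1$ and $\alpha=2$. Parts (a), (c) and (d) are immediate. Since $\binom pk\le(ep/k)^k$, the models of size $k$ have total unnormalized weight at most $\exp\{-(\kappa-1)k\log(ep/k)\}$. So the normalizing constant lies between $1$ and $(1-e^{1-\kappa})^{-1}$. As $k\log(ep/k)$ increases on $[1,p]$,
$$\pi(|\xi|>Ks)\le p\exp\{-(\kappa-1)Ks\log(ep/(Ks))\}\le e^{-\{(\kappa-1)K/2-1\}s\ell}$$
for large $n$. Finally, $k\log(ep/k)-k\ell=k\log(es/k)=O(s)$ for $k\le Ks$. This proves (b).

For Example \ref{ex2}, both priors satisfy $\pi(|\xi|\ge k)\le2p^{-ak}$ for large $n$. For $|\xi|=k\le Ks$, the quantity $-\log\pi(\xi)$ equals $(1+a)k\log p+O(1)$ in the first case and $ak\log p+k\ell+O(s)$ in the second. Add $k\log\nu$ and use $\ell=(1-\vartheta+o(1))\log p$. \qed

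\section{Proofs of Technical Lemmas}

Two estimates are used repeatedly. First, suppose that \eqref{n1} holds, $\tau\le2$, and the parameter is in $\cS$. Expanding the square gives
\begin{equation}\label{sp}
|\Phi(\theta)-\Phi(\theta_\xi)|\le\|\zeta\|_1\big(\|\Z u\|+\|\Z^\T\ep\|_\infty+\|\zeta\|_1\big)=o(\|\Z u\|^2+s\ell).
\end{equation}
Second, let $\xi\in\cF$ with $|\xi|\le Ks$, let $v$ be supported on $\xi\cup\xs$, and put $N=(K+1)s$. Concavity of the logarithm and Assumption \ref{a2} give
\begin{equation}\label{lg}
\sum_j\log(1+|v_j|)\le N\log\Big(1+\frac{\|\Z v\|}{\sqrt{N\lambda(K)}}\Big)\le\frac N2\log\frac1{\lambda(K)}+\sqrt N\|\Z v\|=o(\|\Z v\|^2+s\ell).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l1}]
The first part of \eqref{n1} follows from Lemma \ref{gauss}(b). The second fails with probability at most $2pe^{-2s\ell}\le2e^{-s\ell}$.

Let $W$ be the sum in \eqref{n2} with the factor $\frac12$ replaced by $\frac12(1-1/\ell)$. The number of models with $|\xi\setminus\xs|=f$ is at most
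$$2^s\binom pf\le2^se^{f\ell}(es/f)^f\le(2e)^se^{f\ell}.$$
By Lemma \ref{gauss}(a), $\EE W\le(Ks+1)(2e)^s\ell^{O(s)}=e^{o(s\ell)}$. By Markov's inequality, $W\le e^{a_ns\ell}\EE W=e^{o(s\ell)}$ with probability at least $1-e^{-a_ns\ell}$. On this event each $\|\Pj_\xi^+\ep\|^2$ is $O(s\ell)$. Restoring the factor $\frac12$ therefore multiplies the sum by at most $e^{O(s)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Restrict the integral to $\xi=T$, to $\cS$, and to $\theta_T=\theta^\circ+w$ with $w\in[-1,1]^T$. The spike coordinates satisfy the constraint in $\cS$ with probability at least $1-pq\ge1/2$. Put $u^\circ=\theta^\circ-b$. For $j\in T$ and $\tau\in[1/2,2]$,
$$|\theta_j|/\tau\le2\|\theta^\circ\|_\infty+2,\qquad 1+|\theta_j|/(\tau\nu)\le3(1+|b_j|/\nu)(1+|u^\circ_j|).$$
Assumption \ref{a1}(b),(d) and \eqref{lg} now give
$$\pi(T)\prod_{j\in T}\tau^{-1}h_1(\theta_j/\tau)\ge He^{-\kappa\ell|T|-o(s\ell)}.$$
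The columns of $\Z$ have unit length, so the average of $\Phi(\theta^\circ+w+\zeta)$ over the cube is $\Phi(\theta^\circ+\zeta)+|T|/6$. By \eqref{sp}, this is $\Phi(\theta^\circ)+o(s\ell)$. Since $\tau^{-2}=1+o(1)$ and $\Phi(\theta^\circ)=O(s\ell)$, Jensen's inequality shows that the integral of $e^{-\Phi/\tau^2}$ over the cube is at least $e^{-\Phi(\theta^\circ)-o(s\ell)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Fix $\xi\in\cF$ and $\tau>0$. In steps (i) and (ii), probabilities and expectations refer to the prior given $(\xi,\tau)$, under which the coordinates of $u$ are independent.

\emph{(i) The active coordinates.} Let $j\in\xs$, $H_j=(1+|b_j|/\nu)^{-\alpha}$ and $t\ge\max(\tau,1)$. We claim that
$$\Pi(|u_j|\le t)\le Ct^\alpha H_j .$$
If $|b_j|\le2t\nu$, this holds because $H_j\ge(3t)^{-\alpha}$. Suppose that $|b_j|>2t\nu$. For $j\notin\xi$ the probability is zero. For $j\in\xi$, the event forces $|\theta_j|\ge|b_j|/2$, and there the density of $\theta_j$ is at most $A(\tau\nu)^{\alpha-1}(2/|b_j|)^\alpha\le A4^\alpha t^{\alpha-1}H_j$. This proves the claim.

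It follows that $\EE e^{-|u_j|/t}\le\sum_{k\ge1}e^{1-k}C(kt)^\alpha H_j\le Ct^\alpha H_j$. Since $\|u_{\xs}\|\le t\sqrt s$ implies $\|u_{\xs}\|_1\le ts$,
\begin{equation}\label{ball1}
\Pi(\|u_{\xs}\|\le t\sqrt s)\le e^s\prod_{j\in\xs}\EE e^{-|u_j|/t}\le H(Ct^\alpha)^s .
\end{equation}

\emph{(ii) A small-ball bound.} We show that, for $r\ge\max(\tau,1)$,
\begin{equation}\label{ball2}
\Pi\big(\cS\cap\{\|\Z(\theta-b)\|\le r\sqrt n\}\big)\le He^{Cs\ell}r^{\alpha s}.
\end{equation}
The idea is that a large error on $\xs$ can be hidden only by many large inactive coefficients, and these are unlikely under the prior. We sort those coefficients, as is usual in compressed sensing \citep{crt06}.

Let $K_0=\lceil2\alpha/(\alpha-1)\rceil$ and $N=K_0s$. Let $U$ index the $N$ largest values of $|\theta_j|$ over $j\in\xi\setminus\xs$, and let $\mu$ be the smallest of these values. If $|\xi\setminus\xs|<N$, put $U=\xi\setminus\xs$ and $\mu=0$. We have $U\in\cF$, $|\xi|\le n$ and $\|\Z\|\ge1$. On the event in \eqref{ball2}, also $\|\Z\zeta\|\le r\sqrt n$, so
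$$\sqrt{\lambda(K_0)}\,\|u_{\xs}\|\le\|\Z u_{\xs\cup U}\|\le2r\sqrt n+\|\Z\|\sqrt n\,\mu .$$
Thus $\|u_{\xs}\|\le\sqrt s\,\Gamma\max(r,\mu)$, where $\Gamma=3\|\Z\|\sqrt{n/(s\lambda(K_0))}$. Assumption \ref{a2} and $n\preceq p$ give $1\le\Gamma\le e^{C\ell}$. Since $\mu$ is independent of $u_{\xs}$, inequality \eqref{ball1} bounds the probability in \eqref{ball2} by
$$H(C\Gamma^\alpha)^s\big(r^{\alpha s}+\EE\mu^{\alpha s}\big).$$
Assumption \ref{a1}(d) gives $\Pi(|\theta_j|>t)\le C(\tau\nu/t)^{\alpha-1}$ for $j\in\xi$. Hence
$$\Pi(\mu>t)\le\binom nN\big\{C(\tau\nu/t)^{\alpha-1}\big\}^N\le(\tau\Gamma'/t)^{(\alpha-1)N},\qquad\Gamma'=\nu(Cen/N)^{1/(\alpha-1)} .$$
Assumption \ref{a1}(b), applied to $\xi=\xs$, shows that $\log\nu=O(\ell)$. So $\Gamma'\le e^{C\ell}$. As $(\alpha-1)N\ge2\alpha s$,
$$\EE\mu^{\alpha s}\le(\tau\Gamma')^{\alpha s}\int_0^\infty\min(1,x^{-2})\,dx=2(\tau\Gamma')^{\alpha s}.$$
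Since $\tau\le r$, this proves \eqref{ball2}.

\emph{(iii) Summation over shells.} Put $\bar\tau=\max(\tau,4)$. Bounding the Gaussian density by its maximum and using Lemma \ref{gauss}(c) gives $\PP_{\tau,\theta}(\cA)\le(4/\bar\tau)^n$. For $k=0,1,\dots$, consider the shell
$$k\le\frac{\|\Z(\theta-b)\|}{\bar\tau\sqrt n}<k+1 .$$
If $k\ge1$, then $\|\Z(\theta-b)\|-2\sqrt n\ge k\bar\tau\sqrt n/2$ on this shell. Projecting on the direction of $\Z(\theta-b)$ gives $\PP_{\tau,\theta}(\cA)\le e^{-k^2n/8}$, a bound that is trivial for $k=0$. Combining the two bounds,
$$\PP_{\tau,\theta}(\cA)^{1/2}\le(4/\bar\tau)^{n/4}e^{-k^2n/32}.$$
By \eqref{ball2} with $r=(k+1)\bar\tau$, the integral in the lemma is at most
$$He^{Cs\ell}(4/\bar\tau)^{n/4}\bar\tau^{\alpha s}\sum_{k\ge0}(k+1)^{\alpha s}e^{-k^2n/32}.$$
For large $n$ we have $\alpha s\le n/64$, and this expression is at most $2\cdot4^{\alpha s}He^{Cs\ell}$.
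\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
For $\tau\in[1,1+1/n]$, the product of the first two factors in \eqref{lr} is at least $e^{-1}$. This interval has prior mass at least $c/n\ge e^{-Cs\ell}$ for some constant $c>0$. So, by Lemma \ref{l2} for $(\xs,b)$, the integrated likelihood ratio is at least $He^{-C_0s\ell}$ under \eqref{n1}, for a constant $C_0$.

Let $\Omega$ be any set of values of $y$ on which \eqref{n1} holds. Then $\Omega\subseteq\cA$, and Fubini's theorem gives
\begin{equation}\label{fub}
\EE_\star\big[1_\Omega\,\Pi(\Theta\mid\Y)\big]\le H^{-1}e^{C_0s\ell}\int_\Theta\PP_{\tau,\theta}(\Omega)\,d\Pi .
\end{equation}
Choose $K$ such that $\pi(|\xi|>Ks)\le e^{-(C_0+C_1+1)s\ell}$. Let $\Omega$ be the event of Lemma \ref{l1} for this $K$ and the default projections. We apply \eqref{fub} to three sets that cover $\Theta_0^c$.

\emph{(i) The set $\cS^c$.} The integral is at most $pq$. If $q>0$, then $q\le e^{-n}$ and $\log(1/H)\le\alpha s\log z_1\prec n$. In either case \eqref{fub} is at most $e^{-n/2}$.

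\emph{(ii) The set $\cS\cap\{|\xi|>Ks\}$.} Lemma \ref{l3} and the choice of $K$ bound \eqref{fub} by $e^{-s\ell}$.

\emph{(iii) The set $\cS\cap\{|\xi|\le Ks,\ |\tau-1|>M\epsilon_n\}$.} Let $D=\|(\I-\Pj_{\xi\cup\xs})y\|$. On $\Omega$, \eqref{n1} and \eqref{n3} give $|D-\sqrt n|\le C_2\sqrt{s\ell}$ for a constant $C_2$.

Under $\PP_{\tau,\theta}$, write $y=\Z\theta+\tau\ep'$ with $\ep'$ standard normal. Then $D/\tau$ differs from $\|(\I-\Pj_{\xi\cup\xs})\ep'\|$ by at most $pz_0\prec\sqrt{s\ell}$, and this projection has rank at least $n-(K+1)s$. Let $C_3=2\sqrt{C_0+C_1+1}$. By Lemma \ref{gauss}(b),
$$|D/\tau-\sqrt n|\le(C_3+1)\sqrt{s\ell}$$
with probability at least $1-2e^{-C_3^2s\ell/2}$. For large $n$, the two bounds on $D$ together imply $|\tau-1|\le M\epsilon_n$, where $M:=2(C_2+C_3+1)$.

On the set under consideration, therefore, $\PP_{\tau,\theta}(\Omega)\le2e^{-C_3^2s\ell/2}$. Since $\Omega\subseteq\cA$,
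$$\PP_{\tau,\theta}(\Omega)\le\sqrt2\,e^{-C_3^2s\ell/4}\,\PP_{\tau,\theta}(\cA)^{1/2}.$$
Lemma \ref{l3} now bounds \eqref{fub} by $\sqrt2e^{-s\ell}$. Adding $\PP_\star(\Omega^c)$ to the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
Fix $\tau$ with $|\tau-1|\le M\epsilon_n$, and consider a parameter in $\Theta_0$. Put $x=\|\Pj_\xi^+\ep\|$. Then $x^2=O(s\ell)$ and $\|\Z u\|^2=O(R^2+s\ell)$. Since $\Z u$ lies in the range of $\Pj^+_\xi$, we have $\Phi(\theta_\xi)=\frac12R^2-\frac12x^2$. By \eqref{sp},
$$\Phi(\theta)/\tau^2=\tfrac12R^2-\tfrac12x^2+o(R^2+s\ell).$$
For $j\in\xs$, we have $1+|b_j|/\nu\le(1+|(\theta_\xi)_j|/\nu)(1+|u_j|)$. Assumption \ref{a1}(b),(d) and \eqref{lg} then give
$$\pi(\xi)\prod_{j\in\xi}\tau^{-1}h_1(\theta_j/\tau)\le\pi(\xi)(C/\nu)^{|\xi|}H\prod_{j\in\xs}(1+|u_j|)^\alpha\le He^{-\kappa\ell|\xi|+o(R^2+s\ell)}.$$
So, for some nonrandom $\gamma_n\to0$ with $\gamma_n\ge1/\ell$, the integrand of $J_\tau$ with respect to $d\theta_\xi$ and the spike law is at most
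$$H\exp\big\{-\cE+(\tfrac12x^2-\ell f)+\gamma_n(R^2+s\ell)\big\}.$$
Since $R^2\le2\cE$, we have $\gamma_nR^2\le4\gamma_n\cE-\gamma_nR^2$. On $\{\cE>E\}$, the integrand is therefore at most
$$He^{-(1-4\gamma_n)E+\gamma_ns\ell}\cdot e^{x^2/2-\ell f}\cdot e^{-\gamma_nR^2}.$$
The last factor is Gaussian in $\theta_\xi$, and its integral is at most $\{4/(\gamma_n\lambda(K))\}^{|\xi|/2}=e^{o(s\ell)}$. By \eqref{n2}, the middle factor sums over $\xi$ to at most $e^{o(s\ell)}$. Hence, uniformly over $E\in[Q,Q+s\ell]$,
$$J_\tau(\Theta_0\cap\{\cE>E\})\le He^{-E+o(s\ell)}.$$
Dividing by the bound of Lemma \ref{l2} cancels $H$ and gives
$$\Pi(\Theta_0\cap\{\cE>E\}\mid\Y,\tau)\le e^{Q-E+\gamma_n's\ell}$$
for some nonrandom $\gamma'_n\to0$. Take $\eta_n=\gamma_n'+a_n$ and $E=Q+\eta_ns\ell$, and average over the posterior of $\tau$.
\end{proof}

\section{Preliminary Lemmas}

\begin{lemma}\label{gauss}
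Let $\Pj$ be an orthogonal projection of rank $k$, and let $\ep\sim\mathcal N(\bm0,\I_n)$.
\begin{enumerate}[label=(\alph*)]
\item $\EE\exp(t\|\Pj\ep\|^2/2)=(1-t)^{-k/2}$ for $t<1$.
\item $\PP\big(\big|\|\Pj\ep\|-\sqrt k\big|>1+t\big)\le2e^{-t^2/2}$ for $t>0$.
\item A ball of radius $r$ in $\RR^n$ has volume at most $(2\pi er^2/n)^{n/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the chi-squared moment generating function. Part (b) follows from Gaussian concentration for Lipschitz functions \citep[Theorem 5.6]{blm13}, because the Gaussian Poincar\'e inequality gives $\sqrt k-1\le\EE\|\Pj\ep\|\le\sqrt k$. For (c), integrate the $\mathcal N(\bm0,(r^2/n)\I)$ density over the ball.
\end{proof}

The last lemma is the classical minimax lower bound; see \citet{dj92}, \citet{su16} and \citet{nd19}. We include a proof of the version in probability for arbitrary designs.

\begin{lemma}\label{lb}
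Let $\|\X_j\|=\sqrt n$ for all $j$, and let $s/p\to0$. For any possibly randomized estimator $\widehat\be$ and any $\eta>0$,
$$\sup_{\|\be^\star\|_0\le s}\PP_\star\big(\|\widehat\be-\be^\star\|^2\ge(2-\eta)\sigma_\star^2\epsilon_n^2\big)\to1 .$$
\end{lemma}
\begin{proof}
Use the scaling of Section \ref{sec:proofs}, and fix $\gamma\in(0,1)$. Take $s$ disjoint blocks of $N=\lfloor p/s\rfloor$ coordinates. Independently in each block, set one uniformly chosen coordinate of $b$ equal to $b_0=\sqrt{2(1-\gamma)\ell}$, and set all other coordinates to zero.

Call a block good if the error of $\hat b$ on it has norm at most $(1-\gamma)b_0$. In a good block, $\hat b$ has norm at most $2b_0$, and its entry at the chosen coordinate is at least $\gamma b_0$. So the chosen coordinate belongs to a list $\mathcal L$, computed from $\hat b$, of at most $4/\gamma^2$ indices.

Fix a block and condition on the others. Let $\PP_j$ be the law of the data when $j$ is chosen, and $\PP_0$ the law when the block is zero. Under $\PP_j$, the variable $\log(d\PP_j/d\PP_0)$ is $\mathcal N(b_0^2/2,b_0^2)$. It therefore exceeds $(1-\gamma/2)\ell$ with probability $o(1)$, and
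$$\frac1N\sum_j\PP_j(j\in\mathcal L)\le\frac{e^{(1-\gamma/2)\ell}}N\sum_j\PP_0(j\in\mathcal L)+o(1)\le\frac{4e^{(1-\gamma/2)\ell}}{\gamma^2N}+o(1)\to0 .$$
By Markov's inequality, at most $\gamma s$ blocks are good with probability tending to one. In that case $\|\hat b-b\|^2\ge2(1-\gamma)^4s\ell$. Choosing $\gamma$ small completes the proof.
\end{proof}

\end{document}
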